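\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\Zz{{\mathbb Z}}
\def\Ff{{\mathcal F}}
\def\Tt{{\mathcal T}}
\def\nb{{\mathcal N}}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\dv{div}
\def\pparagraph#1{\medskip\noindent{\bf #1}}

\title[Prescribed stabilizers on hyperbolic groups]{Subshifts of finite type with prescribed stabilizers on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Cohen, Goodman-Strauss and Rieck~\cite{CGR} proved that a hyperbolic group with at most one end carries a nonempty subshift of finite type (SFT) whose stabilizers are all trivial. We prove that the stabilizers can be prescribed.

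A family of subgroups is \emph{realizable} if it equals $\{\Stab(x):x\in X\}$ for some nonempty SFT $X$. It is \emph{admissible} if it is a nonempty, conjugation invariant family of virtually cyclic (possibly finite) subgroups that contains all finite subgroups of its members. We abbreviate ``recursively enumerable'' to r.e.

\medskip\noindent{\bf Theorem A.} {\em In a hyperbolic group with at most one end, every co-r.e.\ admissible family is realizable. It remains realizable if one adds the conjugates of finitely many quasiconvex subgroups, together with their finite subgroups.}

\medskip
The theorem of~\cite{CGR} is the case where the family contains only the trivial group. A \emph{period} of an SFT is a group element that fixes at least one configuration.

\medskip\noindent{\bf Corollary B.} {\em In a hyperbolic group with at most one end, the sets of periods of nonempty SFTs are exactly the nonempty co-r.e.\ sets closed under conjugation and powers. This fails in every hyperbolic group with more than one end.}

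\medskip\noindent{\bf Theorem C.} {\em Let $G$ be a one-ended hyperbolic group whose boundary has no cut pair. An admissible family $\Ff$ is realizable if and only if $\Ff$ is $\Sigma^0_2$ and the family $\Ff^{\downarrow}$ of all subgroups of its members is co-r.e.}

\medskip
Section~\ref{s:intro} gives the background and Section~\ref{s:outline} describes the method. Theorem~C is proved in Section~\ref{s:stab}. The other two statements are deduced from Sections~\ref{s:setup}--\ref{s:stab} as follows.

\begin{proof}[Proof of Theorem A]
Let $\Ff$ be the family. If $G$ is finite, take all $x\in\{0,1\}^G$ whose stabilizer is allowed. Suppose that $G$ is one-ended. Propositions~\ref{p:rigid} and~\ref{p:torsion}, applied to the subshift of Proposition~\ref{p:Y}, give an SFT whose stabilizers lie in $\Ff$ and include all its infinite members. Applied to a quasiconvex subgroup $Q$, they give an SFT whose stabilizers are the conjugates of $Q$ and some of their finite subgroups. Do this for each added subgroup, and for a representative of each of the finitely many conjugacy classes of finite members of $\Ff$. The disjoint union of these SFTs is the one required.
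\end{proof}

\begin{proof}[Proof of Corollary B]
A set of periods is closed under conjugation and powers, and it is co-r.e.\ by compactness. Given such a set $\Pi$, apply Theorem~A to $\{\langle g\rangle:g\in\Pi\}$, which is co-r.e.\ by (H4) below. With more than one end, $\{1\}$ is not a set of periods~\cite{Coh}.
\end{proof}

\section{Introduction}\label{s:intro}

An SFT is the set of colorings of a group that obey finitely many local rules. It is \emph{strongly aperiodic} if it is nonempty and no coloring in it has a nontrivial symmetry. A finer problem is to find rules that permit some chosen symmetry groups and exclude all others.

\pparagraph{Realizable families.}
Bitar~\cite{Bit} asked which families of subgroups are realizable. He showed that a single finitely generated normal subgroup is realizable exactly when the quotient has a strongly aperiodic SFT. On $\Zz^d$, answers to questions of this kind are given in terms of computation. Jeandel and Vanier~\cite{JV} described several kinds of period sets by complexity classes, and the sets of slopes of periodicity of $\Zz^3$-SFTs are exactly the $\Sigma^0_2$ sets~\cite{MV,GHV}.

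\pparagraph{Hyperbolic groups.}
The SFTs that code the boundary of a hyperbolic group~\cite{CP} have virtually cyclic stabilizers, but these are dictated by the geometry. Strongly aperiodic SFTs were found on surface groups in~\cite{CG} and on all one-ended hyperbolic groups in~\cite{CGR}. Bartholdi~\cite{Bar} used the latter construction to prove that these groups have undecidable domino problem. Barbieri, Carrasco-Vargas and Toussaint~\cite{BCT} realized all $\Pi^0_1$ Medvedev degrees on cocompact Fuchsian groups. These results do not allow one to choose the nontrivial stabilizers.

\pparagraph{Scope of the results.}
In a torsion-free one-ended hyperbolic group, every realizable family of cyclic subgroups is admissible (Remark~\ref{r:trivial}). Theorem~C therefore answers Bitar's question completely for families of cyclic subgroups when such a group has no cut pair. Fundamental groups of closed hyperbolic manifolds of dimension at least three are examples.

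Section~\ref{s:examples} disproves two natural extensions. Theorem~C is false without the hypothesis on cut pairs, and Theorem~A is false for decidable families of quasiconvex subgroups. For groups with cut pairs we determine all sets of periods, but not all realizable admissible families.

\section{Outline of the proof}\label{s:outline}

The SFT of~\cite{CGR} divides $G$ into horospheres. We use the level sets of the distance to a quasiconvex set $C$, which is usually a thickened geodesic. They form a \emph{scaffold}, whose \emph{roots} are the points of $C$. A coloring $y$ of the roots carries the intended symmetry. Three things must be arranged.

\pparagraph{Configurations without roots must have finite stabilizers.}
Such configurations appear when $C$ moves off to infinity. As in~\cite{CGR}, we let a population reproduce from each level to the next, and exclude periods by an incommensurability argument that goes back to~\cite{Kari}. We use two populations, which multiply by powers of $2$ and of $3$, and compare them with each other. Our use of contracting towers of graphs, with flows to absorb rounding errors, is close to~\cite{Bar}.

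\pparagraph{The coloring of the roots must be checked.}
Each point of the first level has exponentially many descendants, which is enough room for a counter machine. Because $G$ is one-ended, neighboring machines stay in contact at every level. Together they can test any co-r.e.\ condition on $y$.

\pparagraph{Nothing else may break the symmetry.}
The scaffold, the populations and the counters all involve choices. Making them differently in different places would replace the stabilizer of $y$ by a subgroup. To prevent this, each level stores a copy of the earlier levels. (Nonamenability is also used to provide storage in~\cite{BSS}.) From time to time a machine freezes one level, reads it, and checks that every past choice was the canonical one. As a result, $y$ determines the whole configuration.

\section{Set up}\label{s:setup}

From now on $G$ is a one-ended hyperbolic group with a fixed word metric $d$. We write $B(g,r)$ for closed balls, $B(r)=B(1,r)$, and $(g|h)_c$ for Gromov products.

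\subsection{Subshifts}
The group acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. Finitely many finite-valued functions, defined on points of $G$ or on pairs at bounded distance, can be coded as one configuration by using relative positions. A \emph{local rule} is a $G$-invariant condition on such data that is checked on balls of bounded radius. Finitely many local rules define an SFT.

A subshift is \emph{effective} if it is defined by an r.e.\ set of forbidden patterns. By compactness, the set of all patterns that do not occur in it is then r.e. If $A$ contains a blank symbol $0$, the \emph{support} of $y\in A^G$ is $\{g:y(g)\ne0\}$.

Fix computable orderings, of type at most $\omega$, on $G$ and on finite objects built from $G$ and $\Zz$. Among several objects, the \emph{first as seen from $a$} is the one whose translate by $a^{-1}$ is least. Choices made in this way commute with translation.

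A family of finitely generated subgroups is called decidable, co-r.e.\ or $\Sigma^0_2$ if the collection of finite sets that generate its members is.

\subsection{Hyperbolic groups}
We refer to~\cite{BH} for the basic theory. Choose an integer $\delta$ so that triangles are $\delta$-thin in the tripod sense, the inequality $(g|h)_c\ge\min\{(g|k)_c,(k|h)_c\}-\delta$ holds, and bi-infinite geodesics with the same endpoints are at Hausdorff distance at most $2\delta$. We use the following facts.

\begin{itemize}
\item[(H1)] There is $\lambda>1$ such that the sphere of radius $n$ has at least $\lambda^n$ points and $\#B(n)=O(\lambda^n)$~\cite{Coo}.
\item[(H2)] The boundary $\partial G$ is connected and has no cut point (Bowditch and Swarup~\cite{Swa}).
\item[(H3)] There is $c_0$ such that for every $M$ there is $L$ with the following property. If $d(c,u)=d(c,v)=s$ and $d(u,v)\le M$, then $u$ and $v$ are joined by a path of length at most $L$ that stays at distance at least $s-c_0$ from $c$. This is condition $(\ddagger_M)$ of Bestvina and Mess, which follows from (H2) by~\cite[Proposition 3.3]{BM}.
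\item[(H4)] The word problem is decidable, and there are finitely many conjugacy classes of finite subgroups. One can decide whether a finite set generates a finite group, a two-ended group, or neither. For two-ended subgroups one can decide inclusion and conjugacy, list the finitely many virtually cyclic overgroups, and list the finite subgroups up to conjugacy. See~\cite[\S2]{DG}. For conjugacy, note that a conjugator takes axis to axis, so it can be chosen of computably bounded length.
\end{itemize}

A \emph{line} is a subset of $G$ that contains a bi-infinite geodesic and lies in its $2\delta$-neighborhood. Lines are uniformly quasiconvex and have virtually cyclic stabilizers. If $H$ is two-ended, the union of the geodesics joining its limit points is a line, and it is preserved by every virtually cyclic overgroup of $H$. By K\"onig's lemma, the configurations whose support is a line or empty form an effective subshift.

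\section{Scaffolds}\label{s:scaffolds}

\begin{definition}
A \emph{scaffold}, with positive integer constants $D,L,R,R'$, consists of a set $V\subset G$ of \emph{nodes}, a possibly empty set $V_0\subset V$ of \emph{roots}, a \emph{parent} map $P:V\setminus V_0\to V$ with $d(v,Pv)\le R$, and a reflexive symmetric \emph{adjacency} relation $\sim$ on $V$ which relates only nodes at distance at most $D$. Write $\rho$ for the path distance of $\sim$, and $\nb_r$ for $\rho$-neighborhoods of radius $r$. We require:
\begin{itemize}
\item[(S1)] No root is adjacent to a non-root. If $u\sim v\sim w$ are non-roots, then $Pu\sim Pw$.
\item[(S2)] Every element of $G$ is within $R$ of a node. Nodes at distance at most $2R+1$ are joined by a path of length at most $R'$ in the \emph{scaffold graph}, whose edges are given by $\sim$ and $P$.
\item[(S3)] Every non-root has at least two children. Children of adjacent non-roots are at $\rho$-distance at most $L$.
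\end{itemize}
\end{definition}

These are local rules. By (S2), the scaffold graph is connected and quasi-isometric to $G$. By (S1), non-roots satisfy
\begin{equation}\label{e:contract}
\rho(Pu,Pv)\le\lceil\rho(u,v)/2\rceil .
\end{equation}
A \emph{layer} is a component of $\sim$. A \emph{station} is a child of a root.

\begin{lem}\label{l:layers}
The preimage under $P$ of a layer of non-roots is a layer. If there are roots, they form one layer and every node descends from a root. If there are none, the layers can be indexed by $\Zz$ or by some $\Zz/c\Zz$ so that $P$ lowers the index by one.
\end{lem}

\begin{proof}
By (S1), $P$ maps each layer of non-roots into a layer. The first claim then follows from (S3). The layers form a connected directed graph, in which a layer of non-roots has one outgoing edge and a layer of roots has none. The set of layers leading to a given layer of roots is closed under following edges in either direction, so it contains every layer. If there are no roots, each layer has exactly one incoming and one outgoing edge.
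\end{proof}

Let $W$ be a nonempty $\sim$-connected set of non-roots. Its \emph{wake} is the sequence
\[
W_0=W,\qquad W_{n+1}=\nb_L(P^{-1}W_n).
\]

\begin{lem}\label{l:wake}
Each $W_n$ is $\sim$-connected, and $P^{-n}W\subset W_n\subset P^{-n}\nb_{2L}(W)$.
\end{lem}

\begin{proof}
Connectedness follows by induction from (S3), and the first inclusion is clear. By~\eqref{e:contract}, $P$ maps $\nb_{2L}(W_{n+1})=\nb_{3L}(P^{-1}W_n)$ into $\nb_{2L}(W_n)$. This gives the second inclusion.
\end{proof}

The wake of $\nb_1(a)$, for a station $a$, is its \emph{territory} $(T_n(a))_{n\ge0}$. Each $T_n(a)$ is finite, and each node lies in boundedly many territories.

\begin{rmk}\label{r:track}
A family of wakes of bounded multiplicity can be tracked by deterministic local rules. Each node numbers the sets containing it. Each pair of nodes at $\rho$-distance at most $2L$ records which of their numbers denote the same set. At the next stage, the sets containing $w$ come from those that meet $P\nb_L(w)$. If $\rho(w,w')\le2L$, then $P\nb_L(w)\cup P\nb_L(w')$ has $\rho$-diameter at most $2L$, so the old identifications determine the new ones. To number the sets through $w$, order them by the first pair (node of $P\nb_L(w)$, number) that represents them, as seen from $w$.
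\end{rmk}

\section{The canonical scaffold}\label{s:canonical}

Fix an integer $K$, and let $C\subset G$ be nonempty and $K$-quasiconvex. All constants in this section and the next depend only on $G$ and $K$.

Put $b(g)=d(g,C)$. For $g\notin C$, let $g^-$ be the first neighbor of $g$, as seen from $g$, with $b(g^-)=b(g)-1$. Iterating gives a geodesic from $g$ to $C$. Let $g[s]$ be its point of height $b=s$. Put
\[
\langle g,h\rangle=\tfrac12\bigl(b(g)+b(h)-d(g,h)\bigr)\le\min\{b(g),b(h)\}.
\]

\begin{lem}\label{l:kappa}
There is an integer $\kappa$ such that for all $g,h\in G$, with $c=g[0]$:
\begin{itemize}
\item[(a)] if $(g|h)_c\ge\kappa$, then $b(h)\ge d(c,h)-\kappa$;
\item[(b)] if $\langle g,h\rangle\ge\kappa$, then $d(g[s],h[s])\le\kappa$ for $0\le s\le\langle g,h\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c'=h[0]$. The geodesics $[c,g]$ and $[c,c']$ are $\delta$-close up to distance $(g|c')_c$ from $c$. Since $c$ is nearest to $g$ and $C$ is $K$-quasiconvex, $(g|c')_c\le K+\delta+1$. Put $\kappa_0=K+2\delta+1$. If $(g|h)_c>\kappa_0$, then $(h|c')_c\le\kappa_0$, so
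\[
d(c,h)\ge b(h)=d(c',h)\ge d(c,h)+d(c,c')-2\kappa_0 .
\]
This proves (a) and shows that $d(c,c')\le2\kappa_0$.

For (b), note that $\langle g,h\rangle\le(g|h)_c$. So $d(c,c')\le2\kappa_0$, and $h[s]$ is boundedly close to the point of $[c,h]$ at distance $s$ from $c$. That point is within $\delta$ of $g[s]$.
\end{proof}

The \emph{cone} of $g$ is the tree of all $h$ with $b(h)\ge b(g)$ and $h[b(g)]=g$. Its translate by $g^{-1}$ is the \emph{shape} of $g$. The next two lemmas adapt Cannon's cone types~\cite{Can} and the weights of~\cite{CGR} to the function $b$.

\begin{lem}\label{l:shape}
If $b(g)\ge\kappa+2$, the shape of $g$ is determined by the function $f\mapsto b(gf)-b(g)$ on $B(\kappa+2)$. In particular, finitely many such shapes occur as $C$ and $g$ vary.
\end{lem}

\begin{proof}
If $h$ is within $2$ of the cone, then $\langle g,h\rangle\ge b(g)-2$. By Lemma~\ref{l:kappa}(b), $h[b(g)-2]$ lies in $B(g,\kappa+2)$. Hence
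\[
b(h)=\min\{b(z)+d(z,h):z\in B(g,\kappa+2)\}.
\]
These values determine the cone, one generation at a time.
\end{proof}

\begin{lem}\label{l:weight}
The number $\lambda$ is algebraic. There are algebraic weights $\mu(g)\ge0$, defined for $b(g)\ge\kappa+2$ and depending only on the shape, such that
\[
\sum_{h^-=g}\mu(h)=\lambda\mu(g).
\]
Moreover, there is $\kappa_1$ such that every $g$ with $b(g)\ge\kappa_1$ is within $\kappa_1$ of a point of the same height and positive weight.
\end{lem}

\begin{proof}
Let $\mu(g)$ be a fixed Banach limit of $\lambda^{-n}$ times the size of the $n$th generation of the cone. The sequence is bounded by (H1), and shift invariance of the limit gives the displayed equation.

Let $b(g)$ be large, $c=g[0]$, and $d(g,h)=n$. If $(c|h)_g\ge j$, then $h$ is within $n-j+\delta$ of $g[b(g)-j]$. By (H1), we can fix $j$ so that this happens for at most half of the sphere. For the other $h$, Lemma~\ref{l:kappa}(a) gives $b(h)\ge b(g)+n-i$, where $i=2j+\kappa$. Thus $\langle g,h\rangle\ge b(g)-i$. For $n\ge i$, Lemma~\ref{l:kappa}(b) puts $h[b(g)]$ within $\kappa+2i$ of $g$. There are at least $\lambda^n/(2\#B(i))$ distinct points $h[b(g)+n-i]$. So some point of height $b(g)$ within $\kappa+2i$ of $g$ has positive weight.

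As a function on shapes, $\mu$ is a nonzero eigenvector of an integer matrix. Hence $\lambda$ is algebraic. We may replace $\mu$ by a nonnegative eigenvector with algebraic entries and the same support.
\end{proof}

Call $g$ \emph{fertile} if $\mu(g)>0$. A fertile point has fertile descendants at every greater height, and its ancestors of height at least $\kappa+2$ are fertile.

We choose constants in the following order.
\begin{itemize}
\item Put $e=c_0+\kappa+1$ and $D=\max\{2K+1,\ \kappa+2\kappa_1+2e\}$.
\item Take $m\ge D$ so that $\Lambda=\lambda^m$ exceeds $3$ and every ratio of positive weights.
\item Let $L-\kappa$ be the length given by (H3) for $M=2m+D+\kappa$.
\item Put $\tau=L+2D$, $s_0=0$, and $s_t=\tau+mt$ for $t\ge1$.
\end{itemize}
Let $V_0=C$, and for $t\ge1$ let $V_t$ be the set of fertile points of height $s_t$. Two points of the same $V_t$ are adjacent if their distance is at most $D$. For $v\in V_t$ with $t\ge1$, put $Pv=v[s_{t-1}]$.

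\begin{prop}\label{p:canonical}
This is a scaffold, with constants independent of $C$. We call it the \emph{canonical scaffold} over $C$.
\end{prop}

\begin{proof}
(S1) If $u\sim v\sim w$ in $V_t$ with $t\ge1$, then $\langle u,w\rangle\ge s_t-D\ge\max\{\kappa,s_{t-1}\}$. So $d(Pu,Pw)\le\kappa\le D$.

(S2) Take $R=s_1+\kappa_1$. A point of height less than $s_1$ is within $R$ of $C$, and any other point is within $m+\kappa_1$ of a node. Let $u,v$ be nodes with $d(u,v)\le2R+1$. Their heights are at most $\langle u,v\rangle+2R+1$. If $\langle u,v\rangle\ge s_1$, their ancestors on the last level with $s_t\le\langle u,v\rangle$ are adjacent. Otherwise both heights are bounded. The roots from which $u$ and $v$ descend are then boundedly close, and quasiconvexity joins them by a bounded chain in $C$ with steps at most $2K+1$.

(S3) The children of a non-root $v$ have total weight $\Lambda\mu(v)$, so there are at least two. Let $u,v$ be children of adjacent non-roots, let $s$ be their height, and put $c=u[0]$. We have $d(u,v)\le2m+D$, and $s\le d(c,v)\le s+\kappa$ by Lemma~\ref{l:kappa}(a). By (H3), a path of length at most $L$ joins $u$ to $v$ and stays at distance at least $s-c_0$ from $c$.

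Each vertex $z$ of this path has $(u|z)_c\ge s-L\ge\kappa$, so $b(z)\ge s-e+1$. By Lemma~\ref{l:kappa}(b), consecutive points $z[s-e]$ are at most $\kappa$ apart. Each of them is within $\kappa_1+e$ of a node of height $s$, and at the two ends we may take these nodes to be $u$ and $v$. Consecutive nodes are then at most $D$ apart, so $\rho(u,v)\le L$.
\end{proof}

\section{Populated scaffolds}\label{s:pop}

\begin{definition}
A scaffold is \emph{populated}, with bound $N$, if for each $q\in\{2,3\}$ its non-roots carry integers $p_q(v)\in[1,N]$, powers $e_q(v)\in[q,N]$ of $q$, and integers $M_q(u,v)\ge0$ for $u\sim v$, such that $e_q$ agrees on adjacent nodes and
\[
\sum_{v\sim u}M_q(u,v)=e_q(u)p_q(u),\qquad \sum_{u\sim v}M_q(u,v)=p_q(P^{-1}v).
\]
Here $p_q(W)$ denotes the sum of $p_q$ over $W$.
\end{definition}

These are local rules. Following~\cite{CGR}, think of $p_q(u)$ people living at $u$. The equations let us give each of them $e_q(u)$ offspring, living at nodes $w$ with $Pw\sim u$, so that everyone in the next layer is the offspring of exactly one person.

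\begin{prop}\label{p:rootless}
The stabilizer $F$ of a populated scaffold without roots is finite. Moreover, there is a node $u$ such that the nodes of $Fu$ are pairwise adjacent.
\end{prop}

\begin{proof}
Fix a node $w$ in a layer $\Gamma$. Let $\pi_q(n)$ be the product of the values of $e_q$ on $\Gamma,P^{-1}\Gamma,\dots,P^{-(n-1)}\Gamma$. If successive generations live at $u_0,\dots,u_n$, then~\eqref{e:contract} and downward induction give $\rho(u_j,P^{n-j}u_n)\le2$. Therefore
\[
\pi_q(n)\le p_q\bigl(P^{-n}\nb_2(w)\bigr)\le\pi_q(n)\,p_q\bigl(\nb_4(w)\bigr).
\]
The middle term is within a factor $N$ of $\#P^{-n}\nb_2(w)$, which does not depend on $q$. So $\pi_2(n)/\pi_3(n)$ is bounded away from $0$ and $\infty$.

If the two sequences of multipliers had a common period, we would get $2^i=3^j$ with $i,j\ge1$. By Lemma~\ref{l:layers}, the layers are therefore indexed by $\Zz$, and $F$ preserves each of them. For finite $E\subset F$, the nodes of $EP^kw$ are pairwise adjacent for large $k$, by~\eqref{e:contract}. Hence $\#E\le\#B(D)$, and we may take $E=F$.
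\end{proof}

A \emph{flow} is an antisymmetric function on pairs of adjacent nodes. Its divergence at a node is the net inflow. We write $P_*$ for summation over the fibers of $P$, on functions and on flows. It commutes with divergence.

\begin{prop}\label{p:pop}
There are $N$, $R_1$ and a way of populating every canonical scaffold, with bound $N$, that commutes with translation and has the following property. The set $a^{-1}C\cap B(R_1)$ determines whether $a$ is a station. If it is one, an algorithm computes from this set the descendants of $a$ and all their scaffold and population data, in coordinates relative to $a$.
\end{prop}

\begin{proof}
Fix $q$. Let $k_n$ be the least power of $q$ with $k_n\ge\Lambda^n$, and put $e_n=k_{n+1}/k_n$. Then $e_n$ is a power of $q$ in $[q,q\Lambda]$. It will be the multiplier on $V_{n+1}$.

Let $\alpha$ be a large integer. For a station $a$, put
\[
\nu_{a,n}(v)=\alpha k_n\Lambda^{-n}\mu(v)/\mu(a)\quad\text{for }v\in P^{-n}a,
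\]
and $\nu_{a,n}=0$ elsewhere. Its total is the integer $\alpha k_n$, and $P_*\nu_{a,n+1}=e_n\nu_{a,n}$.

Take the first rooted spanning tree of $T_n(a)$ as seen from $a$. Working inward from the leaves, let each vertex pass on the fractional part of its current mass. This gives an integer-valued function $p_{a,n}=\nu_{a,n}+\dv f_{a,n}$ with $|f_{a,n}|\le1$. Then
\[
P_*p_{a,n+1}-e_np_{a,n}=\dv\bigl(P_*f_{a,n+1}-e_nf_{a,n}\bigr).
\]
The flow on the right lives on the finite set $P^{-n}\nb_{2L+1}(a)$. It is bounded by an integer independent of $\alpha$, and its divergence is integral. By the integrality theorem for network flows, some integral flow on that set has the same divergence and the same bound. Let $F_{a,n}$ be the first one as seen from $a$.

On $V_{n+1}$ put $p_q=\sum_ap_{a,n}$ and $F=\sum_aF_{a,n}$. Boundedly many stations contribute at each node. So $F$ and $p_q-\sum_a\nu_{a,n}$ are bounded independently of $\alpha$, while $\sum_a\nu_{a,n}$ lies between two fixed positive multiples of $\alpha$. Fix $\alpha$ so large that $p_q(u)>\sum_v|F(u,v)|$ everywhere. Put $M_q(u,v)=\max\{F(u,v),0\}$ for $u\ne v$, and
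\[
M_q(u,u)=e_np_q(u)-\sum_{v\ne u}M_q(u,v).
\]
Both population equations hold.

The data on the descendants of $a$ depend only on the positions and shapes of the stations at bounded distance from $a$. By Lemma~\ref{l:shape}, a finite table recovers these from $a^{-1}C\cap B(R_1)$ for a suitable $R_1$. The rest of the construction uses only the word problem, finite searches and arithmetic with algebraic numbers.
\end{proof}

From now on the canonical scaffold includes these populations.

\section{Machines}\label{s:machines}

Consider any populated scaffold with roots, and a configuration $y$ whose support is the set of roots. We place a copy of one machine at every station $a$. It has finitely many states and two counters. Its initial state is a function of $a^{-1}y$ on $B(R_2)$, where $R_2$ will be fixed in Section~\ref{s:rigid}.

At each step, the state specifies an instruction, which may be to wait, and the instruction produces a response. The next state is a function of the current state, the response, and the states and relative positions of the adjacent stations. Step $n$ of the machine at $a$ takes place in $T_n(a)$. Territories are tracked as in Remark~\ref{r:track}, and a node carries separate data for each territory containing it. Fields not mentioned below are required to be blank. We order the children of each node as seen from that node.

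\pparagraph{States.}
Every node of $T_n(a)$ carries a state and a response, and adjacent nodes of $T_n(a)$ carry the same ones. By Lemma~\ref{l:wake}, they are constant on $T_n(a)$. A node of $P^{-n}a$ lies in $T_n(a')$ for every $a'\sim a$. It inherits from its parent a table that matches these territories with the positions $a^{-1}a'$. So the transition function can be imposed by a local rule between such a node and its children.

\pparagraph{Counters.}
For each counter, a node of $P^{-n}a$ carries at most one token, and the value of the counter is the number of tokens. Initially there are none. Let $a_0=a$, and let $a_{n+1}$ be the first child of $a_n$. These nodes are marked.

A decrement has response ``yes'' or ``no'', and ``no'' is forbidden at any node that carries a token of that counter. For an increment, or a decrement with response ``yes'', we require a set $E\subset P^{-n}a$ and a flow on $T_n(a)$ with values in $\{-1,0,1\}$ and divergence $1_E-1_{\{a_n\}}$. Since $T_n(a)$ is finite, this forces $\#E=1$. For an increment, the node of $E$ must have no token and gains one. For a decrement, it must have a token and loses it. After each step, every token passes to the first child of its node.

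Exactly the correct response is possible. Indeed, $T_n(a)$ is connected, and an increment always has room because $\#P^{-n}a\ge2^n>n$. We call the pair formed by $E$ and the flow the \emph{choice} made at this step.

\pparagraph{The archive.}
The \emph{record} of $w\in T_n(a)$ consists of its scaffold and population data, together with the tokens and the choice of $a$ as they appear at $w$. The alphabet of records does not depend on the machine. Each $w\in T_n(a)$ also has a \emph{cell}, which holds one record or is blank. If $v\in T_{n-1}(a)$, the cell of its first child holds the record of $v$, and the cell of its second child holds the content of the cell of $v$. All other cells are blank.

All children of a node of $T_{n-1}(a)$ lie in $T_n(a)$, and $T_{n-1}(a)$ is the set of parents of the nodes with nonblank cells. By induction, the records and cells on $T_n(a)$ determine the records on $T_0(a),\dots,T_n(a)$.

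\pparagraph{The camera.}
There are three more instructions: photograph, move and read. Suppose that step $n$ is a photograph, and put $Z=T_n(a)$. The data of the previous photograph are discarded. Each $u\in Z$ forms a \emph{picture}, which consists of its record, its cell, and the relative positions of its neighbors in $Z$. It hands the picture down to all its descendants until the next photograph.

The node $u$ also starts the wake of $\nb_1(u)\cap Z$. These wakes have bounded multiplicity and stay inside the territory of $a$, so all their nodes know the current instruction. At each step the wake of $u$ carries one bit, equal on adjacent nodes, which says whether a \emph{head} is at $u$. The head starts at $a_n$.

A move specifies the relative position of an adjacent node of $Z$. The descendants of $u$ lie in the wakes of all neighbors of $u$ in $Z$. They can therefore impose the new value of the bit of $u$, in the same way as a transition of states. At other steps the bits are unchanged. For a read, the descendants of the node under the head require the response to equal their picture.

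\begin{lem}\label{l:machines}
These are local rules on a finite alphabet. Over a given scaffold with roots and a given $y$, their solutions are obtained by running the machines and making arbitrary legal choices. A legal choice always exists, and the choices determine the solution. After a photograph at step $n$, a machine can compute its records on $T_0(a),\dots,T_n(a)$ in finitely many steps.
\end{lem}

\begin{proof}
Each node lies in boundedly many wakes, and records and pictures contain no machine states. So the alphabet is finite. By induction on $n$, every field other than the choice is forced, and we have seen that a choice exists. Two counters suffice to simulate a Turing machine~\cite{Min}. Since $Z$ is finite and connected, the machine can steer the head through all of it, using the word problem to keep track of its position. It then decodes the archive.
\end{proof}

\section{Rigidity}\label{s:rigid}

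\begin{prop}\label{p:rigid}
Let $Y$ be an effective subshift containing $0$. Suppose that either
\begin{itemize}
\item[(i)] the support of every nonzero $y\in Y$ is a line, or
\item[(ii)] the nonzero elements of $Y$ are the indicator functions of the cosets $gQ$ of a quasiconvex subgroup $Q$.
\end{itemize}
Then there are an SFT $X$ and an equivariant map $X\to Y$ under which every nonzero $y$ has exactly one preimage, and every preimage of $0$ has finite stabilizer. In particular, the preimage of $y\ne0$ has stabilizer $\Stab(y)$.
\end{prop}

The subshift in (ii) is always effective, because membership in a quasiconvex subgroup is decidable.

\begin{proof}
Choose $K$ so that all lines, or all cosets of $Q$, are $K$-quasiconvex. Take the constants of Sections~\ref{s:canonical} and~\ref{s:pop}, and let $R_2\ge R_1$ be large. A configuration of $X$ consists of a populated scaffold, a configuration $y$ whose support $C$ is the set of roots, and the machine data. We send it to $y$. We add two local rules.
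\begin{itemize}
\item[(R1)] In each ball of radius $R_2$, the roots, their adjacencies and the stations are either absent, or agree with those of the canonical scaffold over some line (in case (ii), some coset).
\item[(R2)] No machine enters its rejecting state.
\end{itemize}

The machine at $a$ works in stages $j=1,2,\dots$. In stage $j$ it does two things.
\begin{enumerate}
\item It obtains from its neighbors what they knew about $y$ after stage $j-1$. It then knows $y$ on the $R_2$-balls about all stations of $\nb_j(a)$. It rejects if it finds there one of the first $j$ patterns in an enumeration of those that do not occur in $Y$.
\item It takes a photograph and recovers its past records. It rejects unless the descendants of $a$ seen so far, and their scaffold and population data, are those computed by Proposition~\ref{p:pop}. It also rejects unless each of its past choices was the first legal one as seen from $a$.
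\end{enumerate}
Messages are passed one bit at a time through the states, with acknowledgments, and communication is interleaved with the other work. By induction on $j$, every machine completes every stage if none rejects.

If $y=0$, the stabilizer is finite by Proposition~\ref{p:rootless}. If $y\in Y$ is nonzero, take the canonical scaffold over its support and always make the first legal choice. No machine rejects, so $y$ has a preimage. In any other preimage, (R1) forces the canonical roots and stations. Every non-root descends from a station, so test (2) forces the canonical scaffold, populations and choices. By Lemma~\ref{l:machines}, the preimage is unique.

It remains to prove that $y\in Y$ whenever $C\ne\emptyset$. By Lemma~\ref{l:layers}, $C$ is connected by steps of length at most $D$. In case (ii), (R1) gives $C\cap B(c,D)=cQ\cap B(c,D)$ for all $c\in C$. Since $Q\cap B(D)$ generates $Q$, the set $C$ is a coset. We treat case (i) in three steps.

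\pparagraph{The roots follow a geodesic.}
Fix $r$ large compared with $D$ and $\delta$, and assume $R_2\ge4r$. For $c\in C$, the set $C$ agrees on $B(c,4r)$ with a line. Let $\ell_c$ be the geodesic of that line, parametrized so that $d(c,\ell_c(0))\le2\delta$.

Pick $z_0\in C$ and put $z_{\pm1}=\ell_{z_0}(\pm r)$. Given $z_{i-1}$ and $z_i$, orient $\ell_{z_i}$ so that $z_{i-1}$ is within $8\delta$ of $\ell_{z_i}(-r)$, and put $z_{i+1}=\ell_{z_i}(r)$. Do the same for negative indices. The steps have length at least $r-2\delta$, and $(z_{i-1}|z_{i+1})_{z_i}\le6\delta$. Hence $(z_i)$ is a quasigeodesic in $C$ with uniform constants.

A point of $C$ within $r+D$ of $z_i$ is within $r$ of one of $z_{i-1},z_i,z_{i+1}$. By connectedness, all of $C$ is within $r$ of the sequence. So $C$ is at Hausdorff distance at most $K'$ from a bi-infinite geodesic $\ell$, where $K'$ does not depend on $R_2$.

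\pparagraph{Each layer of stations accumulates at both ends of $\ell$.}
Stations exist, since $G$ is not within bounded distance of $\ell$. Let $\Gamma$ be a layer of stations, and let $U$ consist of $\Gamma$ and its descendants. The scaffold graph is hyperbolic with boundary $\partial G$, and every path leaving $U$ passes through $\Gamma$. The limit sets of $U$ and of its complement are closed and cover $\partial G$. They meet only in the limit set of $\Gamma$, because geodesics between points converging to a boundary point also converge to that point.

The limit set of $\Gamma$ consists of endpoints of $\ell$. The limit set of the complement of $U$ contains both endpoints. An infinite chain of children in $U$ is a geodesic ray of the scaffold graph that moves away from $C$ at unit speed, so $U$ has a limit point other than these two. If $\Gamma$ failed to accumulate at both endpoints, $\partial G$ would be disconnected or have a cut point, contrary to (H2).

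\pparagraph{The machines see all of $y$.}
The layer $\Gamma$ lies within $R+K'$ of $\ell$, has steps of length at most $D$, and runs to both ends of $\ell$. It therefore passes uniformly close to every point of $\ell$. Choose $R_2$ so that the $R_2$-neighborhood of $\Gamma$ contains the $(K'+4\delta)$-neighborhood of $\ell$. By test (1) and compactness, $y$ agrees on the former with some $y'\in Y$. The support of $y'$ is a line containing $C$, so it lies within $4\delta$ of $\ell$. Hence $y=y'$.
\end{proof}

We next control the finite stabilizers over $0$. Call $y$ \emph{faithful} if $c'c^{-1}\in\Stab(y)$ whenever $c,c'$ lie in the support of $y$ and
\[
y(cf)=y(c'f)\quad\text{for all }f\in B\bigl(d(c,c')+K\bigr).
\]
Indicator functions of cosets are faithful.

\begin{prop}\label{p:torsion}
In Proposition~\ref{p:rigid}, suppose that every $y\in Y$ is faithful. Let $\Tt$ be a conjugation invariant family of finite subgroups that contains the trivial group and all finite subgroups of $\Stab(y)$ for $y\ne0$. Then $X$ can be chosen so that the stabilizers of the preimages of $0$ belong to $\Tt$.
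\end{prop}

\begin{proof}
Add a comparison $\sigma(u,v)\in\{<,=,>\}$ for each pair $u\sim v$, subject to these local rules.
\begin{itemize}
\item For roots, $\sigma$ compares the restrictions of $u^{-1}y$ and $v^{-1}y$ to $B(D+K)$, in a fixed order.
\item For non-roots, $\sigma(u,v)=\sigma(Pu,Pv)$ unless the latter is $=$. In that case $\sigma$ compares $(Pu)^{-1}u$ with $(Pv)^{-1}v$.
\item On each set of pairwise adjacent nodes, $\sigma$ is a total preorder.
\item Every finite subgroup contained in $\{vu^{-1}:v\sim u\text{ and }\sigma(u,v)\text{ is }=\}$ belongs to $\Tt$.
\end{itemize}
If there are roots, the first two rules determine $\sigma$. It is a lexicographic comparison, so the third rule holds. If $u$ and $v$ compare as equal and descend from roots $u_0$ and $v_0$, then $vu^{-1}=v_0u_0^{-1}$. This element stabilizes $y$ by faithfulness, so the fourth rule holds. Thus every nonzero $y$ still has exactly one preimage.

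If there are no roots, Proposition~\ref{p:rootless} shows that the stabilizer $F$ has a finite orbit $Fu$ of pairwise adjacent nodes. A total preorder on a finite set that is preserved by a transitive group is trivial. The fourth rule then gives $F\in\Tt$.
\end{proof}

Without cut pairs, a root can carry infinitely many symbols.

\begin{prop}\label{p:sequences}
Suppose that $\partial G$ has no cut pair. Let $Y$ be a $G$-invariant set of sequences $y=(y_0,y_1,\dots)$ in $A^G$, defined by an r.e.\ set of forbidden finite patterns and containing $0$. Suppose that the terms of each nonzero $y$ have a common support, which is a line. Then the conclusion of Proposition~\ref{p:rigid} holds. So does that of Proposition~\ref{p:torsion}, if its hypotheses hold for the terms $y_0$.
\end{prop}

\begin{proof}
Use the same construction with $y_0$ on the roots, and add an instruction whose response is an arbitrary letter. In stage $j$, the machine uses it to guess $y_j$ on $B(a,R_2)$, in a fixed order. All guesses are passed on in test (1). The machine rejects if it finds a pattern that does not occur in $Y$, or two guesses that disagree.

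The stations form a single layer. Otherwise both $U$ and its complement, in the proof of Proposition~\ref{p:rigid}, would have limit points other than the endpoints of $\ell$, and these endpoints would be a cut pair. So any two guesses are eventually compared. As before, the guesses are the restrictions of a unique $y\in Y$, and they determine the configuration together with $y_0$. The proof of Proposition~\ref{p:torsion} applies unchanged to $y_0$.
\end{proof}

\section{Stabilizers}\label{s:stab}

In this section $K$ is the quasiconvexity constant of lines. Faithfulness is defined by an r.e.\ set of forbidden patterns. If $y\ne0$ is faithful, then a finite part of $y$ decides whether $g\in\Stab(y)$: compare the patterns at $c$ and $gc$ for one point $c$ of the support. If the support is a line and $H$ is two-ended, then by (H4) a finite part of $y$ also decides whether $\Stab(y)=H$.

The next lemma adapts to Schreier graphs the local lemma argument of Aubrun, Barbieri and Thomass\'e~\cite{ABT}.

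\begin{lem}\label{l:lll}
There is $k$ such that, for every line $C$ and every subgroup $H$ preserving $C$, some faithful $y\in\{0,\dots,k\}^G$ has support $C$ and stabilizer $H$.
\end{lem}

\begin{proof}
Color $H\backslash C$ independently and uniformly from $\{1,\dots,k\}$, and color the rest of the Schreier graph $H\backslash G$ by $0$. Let $v\ne v'$ be points of $H\backslash C$ at distance $n$. A shortest path between them lifts to a geodesic with endpoints in $C$, so it stays within $K$ of $H\backslash C$. We can therefore choose $\lceil n/(2K+1)\rceil$ elements $f\in B(n+K)$ for which the points $vf$ are distinct and lie in $H\backslash C$.

Consider the event that $vf$ and $v'f$ have the same color for all the chosen $f$. It involves at most $2n$ points. Since $vf\ne v'f$, its probability is at most $k^{-n/(4K+2)}$. Each point is involved in at most $\#B(2n+K)\cdot\#B(n)\le\beta^n$ events with parameter $n$, where $\beta$ depends only on $G$.

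The Lov\'asz local lemma~\cite{AS}, together with compactness, says that all events can be avoided if they have weights $t_E\in[0,1)$ with $\Pr(E)\le t_E\prod(1-t_{E'})$. The product is over the other events that share a point with $E$. Give weight $(4\beta)^{-n}$ to events with parameter $n$. The product over the events involving one point is at least $1-\sum_{j\ge1}4^{-j}=2/3$. So it suffices that $k^{1/(4K+2)}\ge9\beta$.

Lift a coloring that avoids all the events to an $H$-invariant $y$. If $c,c'\in C$ have the same patterns to radius $d(c,c')+K$, then $Hc=Hc'$. So $y$ is faithful and $\Stab(y)=H$.
\end{proof}

\begin{prop}\label{p:Y}
Let $\Ff$ be admissible and co-r.e. There is an effective subshift $Y$ whose nonzero elements are faithful, are supported on lines, and have stabilizers in $\Ff$. Every infinite member of $\Ff$ occurs as such a stabilizer.
\end{prop}

\begin{proof}
Start with the faithful $y\in\{0,\dots,k\}^G$ whose support is a line or empty. Remove the nonzero $y$ whose stabilizer contains a finite group outside $\Ff$, or equals a two-ended group outside $\Ff$. By the remarks above, this forbids an r.e.\ set of patterns. The remaining stabilizers are virtually cyclic, so they lie in $\Ff$. Lemma~\ref{l:lll} supplies every two-ended member.
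\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $X$ realizes $\Ff$. A finite set generates a member of $\Ff^\downarrow$ exactly when it has a common fixed point in $X$. This is a co-r.e.\ condition. The finite members of $\Ff$ form finitely many conjugacy classes, so they are decidable. A two-ended $H$ belongs to $\Ff$ exactly when there is a finite pattern that extends to an $H$-fixed point of $X$ and violates invariance under each larger virtually cyclic group. By (H4), this is a $\Sigma^0_2$ condition.

Conversely, assume the two conditions. By (H4), we can compute a preferred representative of each conjugacy class of two-ended subgroups. So there is a decidable predicate $\Phi$, invariant under conjugation, such that a two-ended $H$ lies in $\Ff$ if and only if $\exists w\,\forall j\ \Phi(H,w,j)$. Let $\Ff_s$ consist of the two-ended groups whose finite subgroups all lie in $\Ff$, and whose preferred conjugate has not been enumerated out of $\Ff^\downarrow$ by step $s$. These families are uniformly decidable and conjugation invariant. They decrease to the family of two-ended members of $\Ff^\downarrow$.

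Let $Y$ consist of $0$ and the sequences $(y_s)$ of faithful configurations in $\{0,\dots,k\}^G$, supported on a common line, whose stabilizers $H_s$ satisfy the following conditions.
\begin{itemize}
\item We have $H_0\ge H_1\ge\cdots$, and all finite subgroups of $H_0$ lie in $\Ff$.
\item If $t\le s$ and $H_t=H_s=H$ is two-ended, then either $H$ is maximal in $\Ff_s$, or some $w\le t$ satisfies $\Phi(H,w,j)$ for all $j\le s$.
\end{itemize}
Violations are detected on finite patterns, so Proposition~\ref{p:sequences} applies, with $\Tt$ the finite members of $\Ff$.

The stabilizer of a nonzero element of $Y$ is $H=\bigcap_sH_s$. If it is finite, it lies in $\Ff$. Otherwise $H_s=H$ for all $s\ge t$, for some $t$, and one of the two alternatives holds for infinitely many $s$. In the first case $H$ is maximal in $\Ff^\downarrow$, so it belongs to $\Ff$. In the second case a single $w\le t$ works for all $j$, and again $H\in\Ff$.

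Now let $H\in\Ff$ be two-ended, with witness $w$. Put $H_s=H$ for $s\ge w$. For $s=w-1,\dots,0$ in turn, choose a maximal member $H_s$ of $\Ff_s$ containing $H_{s+1}$. The second condition is clear if $s<w$ or $t\ge w$. If $t<w\le s$ and $H_t=H$, then $H$ is maximal in $\Ff_t$, hence also in $\Ff_s$. Lemma~\ref{l:lll} gives configurations $y_s$ with these stabilizers on a common line. So $H$ is the stabilizer of an element of $Y$.

We obtain an SFT whose stabilizers lie in $\Ff$ and include all its infinite members. The finite members are added as in the proof of Theorem~A.
\end{proof}

\begin{rmk}\label{r:trivial}
If $G$ is torsion-free, a realizable family of cyclic subgroups contains the trivial group, and so is admissible. Suppose otherwise, and pass to a minimal subshift. By Baire's theorem, the fixed set of some $g\ne1$ has nonempty interior, and finitely many of its translates cover the subshift. The maximal cyclic subgroups that contain its stabilizers then form a finite conjugation invariant family. This is impossible in a non-elementary hyperbolic group.
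\end{rmk}

\section{Two counterexamples}\label{s:examples}

\begin{prop}
The fundamental group of a closed non-orientable hyperbolic surface has an admissible r.e.\ family $\Ff$, with $\Ff^\downarrow$ decidable, that is not realizable.
\end{prop}

\begin{proof}
Let $\gamma$ be a glide reflection that is not a proper power, and let $E$ be an r.e.\ undecidable set of odd primes. Let $\Ff$ consist of the trivial group and the conjugates of $\langle\gamma\rangle$ and of $\langle\gamma^p\rangle$ for $p\in E$. Suppose that $X$ realizes $\Ff$.

Let $\Sigma\subset G$ be a wide $\gamma$-invariant strip about the axis of $\gamma$. Its complement has a left part and a right part, which $\gamma$ exchanges, and no window of a local rule meets both. We claim that an odd prime $p$ lies in $E$ if and only if some $x\in X$ is fixed by $\gamma^p$ while $x|_\Sigma$ is not fixed by $\gamma$. Such an $x$ has stabilizer $\langle\gamma^p\rangle$, which gives one direction.

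For the other, let $\Stab(x)=\langle\gamma^p\rangle$ and suppose that $\gamma$ fixes $x|_\Sigma$. Let $x'$ agree with $x$ on $\Sigma$ and on the left, and with $\gamma x$ on the right. Then $x'\in X$ is fixed by $\gamma^{2p}$. Since its stabilizer lies in $\Ff$, it is also fixed by $\gamma^p$. On the right we therefore have
\[
\gamma x=x'=\gamma^px'=\gamma^px=x .
\]
Applying $\gamma^p$ gives $\gamma x=x$ on the left too. This contradicts $\Stab(x)=\langle\gamma^p\rangle$ and proves the claim.

There are finitely many $\gamma^p$-invariant patterns on $\Sigma$, and they can be listed from $p$. So the claim shows that $E$ is co-r.e., which is a contradiction.
\end{proof}

\begin{prop}
The fundamental group of a closed orientable hyperbolic surface has a decidable, conjugation invariant family of free quasiconvex subgroups that contains the trivial group and is not realizable.
\end{prop}

\begin{proof}
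Take all finitely generated subgroups of the kernel $G_0$ of a surjection $G\to\Zz$. If each of them fixes a point of an SFT, then so does $G_0$, by compactness. The $G_0$-fixed points form a nonempty SFT on $\Zz$, which has a periodic point. The stabilizer of that point has finite index in $G$, so it is not in the family.
\end{proof}

\end{document}
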